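\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\f{\mathfrak{f}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\lv{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rr{\mathfrak{r}}
\def\gl{\mathfrak{gl}}
\def\so{\mathfrak{so}}
\def\spl{\mathfrak{sp}}
\def\Hy{\mathfrak{H}}
\def\Co{\mathcal{C}}
\def\Do{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\U{\mathrm{U}}
\def\W{\mathrm{W}}
\def\Y{\mathrm{Y}}
\def\bi{\tilde\imath}
\def\bk{\tilde k}
\def\ot{\otimes}
\def\si{\sigma}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\le{\leqslant}
\def\ge{\geqslant}
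\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Twisted Yangians and Jantzen Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Nazarov obtained intertwining operators between tensor products of symmetric powers over a twisted Yangian from the extremal cocycle on the hyperoctahedral group, for generic spectral parameters. We allow arbitrary irreducible finite-dimensional factors and arbitrary complex parameters, and determine how the operator of the longest element degenerates. Its Jantzen filtration has semisimple layers, with multiplicities given by Kazhdan--Lusztig polynomials. For the other elements of the group we obtain a sum formula.
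\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\g_n$ be one of the Lie algebras $\so_n$ and $\spl_n$, with $n\ge2$. The \emph{twisted Yangian} $\Y(\g_n)$ of G.\,Olshanski is a right coideal subalgebra of the Yangian $\Y(\gl_n)$. Denote by $P_z^\nu$ the $\nu$-th symmetric power of $\CC^n$, regarded as an evaluation module of $\Y(\gl_n)$ at the point $z$. To every element $\si$ of the hyperoctahedral group $\Hy_m$, S.\,Khoroshkin and M.\,Nazarov attached a $\Y(\g_n)$-intertwining operator defined on
\begin{equation}\label{sym}
P_{z_m}^{\nu_m}\ot\ldots\ot P_{z_1}^{\nu_1}\,;
\end{equation}
see \cite[Theorem 5.3 and Proposition 5.9]{KN1}. It comes from the \emph{extremal cocycle} of D.\,Zhelobenko, through a functor based on the Howe duality. Their theorem assumes that $z_a\pm z_b\notin\ZZ$ for $a\ne b$, and in the orthogonal case also that $2z_a\notin\ZZ$. Then \eqref{sym} is irreducible and the operator is invertible.

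Some of the excluded parameters were treated later in \cite{KN2} and \cite{KNP}. For products of symmetric or of exterior powers, and under a dominance condition on the parameters, these works specialize the operator of the longest element $\si_0\in\Hy_m$ and describe its image. Generic irreducibility for more general factors was proved by A.\,Mudrov \cite{Mu}.

In the present article we impose no condition on the parameters, and describe all orders of the degeneration. We also replace \eqref{sym} by the product
$$
\Phi(z)=X\ot N_m(z_m)\ot\ldots\ot N_1(z_1)
$$
of any irreducible finite-dimensional module $X$ of $\Y(\g_n)$ and of shifts of any irreducible finite-dimensional modules $N_a$ of $\Y(\gl_n)$. Spinor modules $X$ are allowed. For each $\si\in\Hy_m$ there is a normalized intertwining operator $I_\si(z)$, rational in $z=(z_1,\ldots,z_m)$. For \eqref{sym} it is the operator of \cite{KN1} divided by a known scalar function. Fix any point $z\in\CC^m$ and any integers $\ga_1>\ldots>\ga_m>0$. The orders of zeros and poles of $I_{\si_0}(z+t\ga)$ at $t=0$ define a filtration of $\Phi(z)$ by submodules $\Phi^k$, the \emph{Jantzen filtration}.

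Our main result is Theorem \ref{main}. It states that this filtration does not depend on $\ga$, that all its layers are semisimple, and that
\begin{equation}\label{intro}
\sum_k\,[\,\Phi^k/\Phi^{k+1}:V_A\,]\,q^k=d_{BA}(q)\big/d_{BB^*}(q)\,.
\end{equation}
Here $B$ is a rectangular tableau made from the highest weights of the factors and from $z$, and the irreducible modules $V_A$ are labelled by tableaux of the same shape. The polynomials $d_{BA}(q)$ are expressed through the Kazhdan--Lusztig polynomials of an orthogonal or symplectic Lie algebra, and the denominator is a power of $q$. For the modules \eqref{sym} they are parabolic Kazhdan--Lusztig polynomials. In particular, \eqref{intro} gives all composition factors of $\Phi(z)$ and all elementary divisors of $I_{\si_0}(z+t\ga)$, at every point $z$. An example at the end of Section 5 shows that the inequalities on $\ga$ cannot be omitted.

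For an arbitrary $\si$ our result is weaker. Corollary \ref{sum} computes the sum of the numbers of the layers in which a given irreducible module occurs, again for every $z$. This locates every composition factor of multiplicity one. We do not determine the individual layers for $\si\ne\si_0$ in general.

The idea of transporting the theorem of A.\,Beilinson and J.\,Bernstein \cite{BB} on Jantzen filtrations by an exact functor is due to T.\,Suzuki \cite{Su}, who applied it to degenerate affine Hecke algebras of type $A$. Filtrations defined by $R$-matrices of quantum loop algebras were studied by R.\,Fujita and D.\,Hernandez \cite{FH}. For recent results on these algebras and on related ones see \cite{CSX,C,Dr}. As far as we know, the case of twisted Yangians has not been treated.

In place of the functor of \cite{KN1} we use \emph{Whittaker coinvariants}. By a theorem of J.\,Brown \cite{B1} they turn modules of $\so_{nl}$ or $\spl_{nl}$ with odd $l$ into modules of $\Y(\g_n)$. For $\Y(\gl_n)$ this approach was developed by J.\,Brundan and A.\,Kleshchev \cite{BK1,BK2}. That Whittaker coinvariants give a quotient functor is a result of I.\,Losev \cite{L2}, and in Section 2 we derive the case we need from \cite{L1}. So at $q=1$, and apart from the labelling of irreducible modules, \eqref{intro} can be extracted from these works. The labelling is given by Proposition \ref{rule}; compare the classification in \cite{B2}.

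Two further steps are needed to reach the intertwining operators. In Section 3 we prove that Whittaker coinvariants commute with duality in families. In Section 4 we compute the Jantzen filtration of a module induced from any irreducible highest weight module of a Levi subalgebra, by the method of \cite{BB}. For finite-dimensional inducing modules this was done in \cite{Sh,X}.

\section{Twisted Yangians}

Our reference for this section is \cite{M}. In double signs the upper one refers to $\so_n$ and the lower one to $\spl_n$. Put $\bi=n+1-i$. Put $\theta_i=-1$ if $\g_n=\spl_n$ and $i>n/2$, and $\theta_i=1$ otherwise. We take the form $\langle e_i,e_k\rangle=\theta_i\,\delta_{\bi k}$ on $\CC^n$, which is that of \cite{KN1} with the basis renumbered. The corresponding transpose of a matrix $Z$ has the entries $Z'_{ik}=\theta_i\theta_kZ_{\bk\bi}$.

The Yangian $\Y(\gl_n)$ is generated by the coefficients of the entries of an $n\times n$ matrix $T(u)$, and its comultiplication maps $T_{ik}(u)$ to $\sum_sT_{is}(u)\ot T_{sk}(u)$. The subalgebra $\Y(\g_n)$ is generated in the same way by $S(u)=T'(-u)\,T(u)$, and contains $\U(\g_n)$. Let $E$ and $F=E-E'$ be the matrices of standard generators of $\gl_n$ and $\g_n$. The \emph{evaluation homomorphisms} onto $\U(\gl_n)$ and $\U(\g_n)$ are
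$$
T(u)\mapsto1+E\,u^{-1}\qquad\text{and}\qquad S(u)\mapsto1+F\,(u\pm\tfrac12)^{-1}.
$$
All modules of Yangians below are finite-dimensional, unless they are families over a power series ring. For a $\Y(\gl_n)$-module $N$, let $N(z)$ and $N'$ be its pullbacks through the automorphisms $T(u)\mapsto T(u-z)$ and $T(u)\mapsto T'(-u)$. Then $N(z)'=N'(-z)$. Two modules are \emph{similar} if they differ by multiplying $T(u)$ by a scalar series, or $S(u)$ by an even scalar series, with leading term $1$.

An irreducible module of $\Y(\gl_n)$ has a highest vector, killed by $T_{ik}(u)$ for $i<k$. The module is determined by the eigenvalues $\la_i(u)$ of $T_{ii}(u)$ on this vector. The same holds for $\Y(\g_n)$, with the eigenvalues $\mu_i(u)$ of $S_{ii}(u)$ for $i\ge(n+1)/2$. If $n$ is odd, then $\mu_{(n+1)/2}(u)$ is even. Put
$$
H=\operatorname{diag}(n-1,n-3,\ldots,1-n)\in\g_n\,.
$$
In a product $X\ot N_m\ot\ldots\ot N_1$ of irreducible modules, the product of the highest vectors spans the eigenspace of $H$ whose eigenvalue has the largest real part. We call it the \emph{top vector}, and call the composition factor containing it the \emph{top factor}. The highest weight of the top factor is obtained from that of $X$ on multiplying $\mu_i(u)$ by
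\begin{equation}\label{topwt}
\la_i(u)\,\la_{\bi}(-u)
\end{equation}
for each $N_a$. The series \eqref{topwt} is the same for $N_a$ and $N_a'$.

For a $\Y(\g_n)$-module $\Phi$, let $\Phi^\vee$ be the dual space on which $S_{ik}(u)$ acts as the adjoint of $S_{ki}(u)$.

\begin{lemma}\label{dual}
If $X$ and $N_1,\ldots,N_m$ are irreducible, then $X^\vee\cong X$ and
$$
\bigl(X\ot N_m(z_m)\ot\ldots\ot N_1(z_1)\bigr)^\vee\cong X\ot N_m(z_m)'\ot\ldots\ot N_1(z_1)'
$$
through a linear map which does not depend on $z_1,\ldots,z_m$.
\end{lemma}

\begin{proof}
The modules $X$ and $X^\vee$ are irreducible and have the same highest weight. For the same reason each $N_a$ has a non-degenerate form for which $T_{ik}(u)$ is adjoint to $T_{ki}(u)$, and this form also serves for $N_a(z_a)$. It remains to observe that the anti-automorphism $T_{ik}(u)\mapsto\theta_i\theta_kT_{\bi\bk}(-u)$ respects the comultiplication and maps $S_{ik}(u)$ to $S_{ki}(u)$.
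\end{proof}

Let $l=2r+1$. Consider arrays $A=(a_{ij})$ of complex numbers, where $i=1,\ldots,n$ and $j=-r,\ldots,r$, which are \emph{skew}: $a_{\bi,-j}=-a_{ij}$. We call $A$ a \emph{tableau} of width $l$ if every column $j\ge0$ is the highest weight, increased by the half-sum of positive roots, of an irreducible finite-dimensional module. This is a module of $\gl_n$ for $j>0$, and of $\g_n$ for $j=0$. A weight of $\g_n$ is recorded by its values on $F_{11},\ldots,F_{nn}$. Let $U_A$ be the tensor product of these evaluation modules, in the order $j=0,\ldots,r$. By \eqref{topwt} the highest weight of its top factor is given by
\begin{equation}\label{rows}
u^{2r}\,(u\pm\tfrac12)\,\mu_i(u)=\prod_{j=-r}^r\bigl(u+a_{ij}+i-\tfrac{n+1}2\bigr),
\end{equation}
where for $i=(n+1)/2$ the factor $u\pm\frac12$ is to be replaced by $u$.

A tableau is \emph{ordered} if its column $0$ lies in $\frac12\ZZ$ and is weakly decreasing. This is automatic unless $\g_n=\so_n$ with even $n$. In that case let $A^\sharp$ be obtained by exchanging the two central entries of column $0$, and let $X^\sharp$ be the twist of a module $X$ by the element of $O_n$ exchanging $e_{n/2}$ and $e_{n/2+1}$. In the other cases $\sharp$ will mean the identity. One of $A$ and $A^\sharp$ is ordered, except when $\g_n=\so_2$ and $a_{10}\notin\frac12\ZZ$. Such tableaux will be called \emph{exceptional}.

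Every column of a non-exceptional tableau lies in a single coset of $\ZZ$ in $\CC$, if we disregard the central entry $0$ of the array for odd $n$. We call it the coset of that column. An ordered tableau is \emph{standard} if
\begin{equation}\label{std}
a_{ij}-a_{ih}\ne1,2,\ldots\quad\text{whenever}\quad j<h\,.
\end{equation}
Then, within the columns of any one coset, the real parts weakly increase along each row.

A \emph{tableau for} $\gl_n$ has columns $j=1,\ldots,l$ of the kind allowed above for $j>0$, with no symmetry condition. It is standard if \eqref{std} holds. Here too the top factor of $U_A$ depends only on the multisets of entries of the rows.

We use the classification theorems of V.\,Drinfeld and A.\,Molev in the following form \cite[Sections 3.4 and 4.3--4.5]{M}. Every irreducible $\Y(\gl_n)$-module is similar to the top factor of some $U_A$. For every irreducible $\Y(\g_n)$-module $X$, one of $X$ and $X^\sharp$ is similar to the top factor of some $U_A$. If the weights of $\g_n$ on $X$ have coordinates in $\frac12\ZZ$, which is automatic for $\g_n\ne\so_2$, then this $A$ can be taken ordered.

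\begin{lemma}\label{sort}
Let the highest weight of an irreducible module $X$ be given by \eqref{rows} for a skew array $C$. Suppose that $X$ is similar to the top factor of $U_D$ for an ordered tableau $D$ of any width. Then the entries within the rows of $C$ can be permuted to give a standard tableau.
\end{lemma}

\begin{proof}
The ratio of the right hand sides of \eqref{rows} for $C$ and $D$ is an even rational function. It is the same for all $i\ge(n+1)/2$, hence for all $i$, because the arrays are skew. Therefore the numbers
$$
h_i(x)=\#\{\,j:a_{ij}-x=1,2,\ldots\}-\#\{\,j:a_{i+1,j}-x=0,1,\ldots\}
$$
are the same whether the $a_{ij}$ denote the entries of $C$ or of $D$. We only need $i\le n/2$. If $n$ is odd and column $0$ of $D$ has the coset $\frac12+\ZZ$, replace for the moment the central $0$ by $-\frac12$ in both arrays. Counting in $D$ column by column, we find that $h_i$ has finite support and that $h_i(x)\ge0$. There is one exception: for $\so_n$ with even $n$ we only have $h_{n/2}(0)\ge-1$.

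Since the support is finite, the rows $i\le n/2+1$ of $C$ have equally many entries in any given coset. These numbers agree for opposite cosets. For $\ZZ$ and $\frac12+\ZZ$ they have the same parities as in $D$, because our ratio is even. So we can assign cosets to the columns, with opposite cosets for $j$ and $-j$, and with the same coset for $j=0$ as in $D$. Fill each row so that the entries of each coset increase. The entry $-\frac12$, if we introduced it, can be put in column $0$; after restoring it to $0$ the array is skew.

Suppose that, before this restoration, $a_{ij}\le a_{i+1,j}$ in the new array. Then $h_i(a_{i+1,j})\le-1$. Two such columns with the same $a_{i+1,j}$ would give a value at most $-2$. So this can happen only in the exception above, and in one column. By skewness it is column $0$, and both entries are $0$. Hence the new array is a standard tableau.
\end{proof}

The same count shows that sorting the rows of a tableau for $\gl_n$ gives a standard one.

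\section{Whittaker coinvariants}

Let $l=2r+1$. Take the space with the basis $e_{ij}$ labelled by the boxes of a tableau, ordered first by $j$ and then by $i$. Let $\f$ be the Lie algebra of the form $\langle e_{ij},e_{kh}\rangle=\theta_i\,\delta_{\bi k}\,\delta_{-j,h}$. It is $\so_{nl}$ or $\spl_{nl}$, and is spanned by the entries of the $n\times n$ matrices $F^{jh}$ where
$$
F^{jh}_{ik}=E_{(i,j),(k,h)}-\theta_i\theta_k\,E_{(\bk,-h),(\bi,-j)}\,.
$$
Let $\lv$, $\p$ and $\m$ be spanned by the entries with $j=h$, with $j\le h$ and with $j>h$ respectively. Put $d=\dim\m$. Define a character $\chi$ of $\m$ by $\chi(F^{j+1,j}_{ik})=\delta_{ik}$ for $j\ge0$. It corresponds to a nilpotent element with $n$ Jordan blocks of size $l$. Write $\U=\U(\f)$ and $\m_\chi=\{x-\chi(x):x\in\m\}$. Consider the two versions of the \emph{finite $W$-algebra},
$$
\W=\{w\in\U(\p):\m_\chi w\subset\U\m_\chi\},\qquad
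\W'=\{w\in\U(\p):w\,\m_\chi\subset\m_\chi\U\}.
$$
The first acts by right multiplication on $Q=\U/\U\m_\chi$ and gives all its endomorphisms. By the theorem of S.\,Skryabin \cite{Sk}, the functor $\Hom_\U(Q,-)$ is an equivalence from the category of $\f$-modules with locally nilpotent action of $\m_\chi$ to that of $\W$-modules.

For a parabolic subalgebra $\q$ let $\rho_\q$ be the half-sum of the roots of its nilradical. Let $\eta$ and $\eta'$ be the compositions of the projection $\U(\p)\to\U(\lv)$ with the automorphisms $x\mapsto x+\rho_\p(x)$ and $x\mapsto x-\rho_\p(x)$, where $x\in\lv$. The comultiplication and the evaluation homomorphisms give a homomorphism
$$
\beta:\Y(\g_n)\to\U(\lv),\qquad S(u)\mapsto\prod_{j=-r}^r\bigl(1+F^{jj}u_j^{-1}\bigr),
$$
where $j$ increases from left to right, $u_0=u\pm\frac12$, and $u_j=u$ for $j\ne0$. By \cite[Theorems 1.1 and 3.4]{B1}, the map $\eta$ is injective on $\W$ and
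\begin{equation}\label{brown}
\eta(\W)=\beta(\Y(\g_n))\,.
\end{equation}

Define an anti-automorphism $\omega$ of $\U$ by $\omega(F^{jh}_{ik})=(-1)^{j+h}F^{-h,-j}_{ki}$. It is the composition of the matrix transposition with an automorphism which is inner, because $l$ is odd. It preserves $\p$, $\m$ and $\chi$. We have
\begin{equation}\label{omega}
\omega(\W)=\W',\qquad\eta'\omega=\omega\,\eta\,,\qquad\omega\,\beta(S_{ik}(u))=\beta(S_{ki}(u))\,.
\end{equation}
So $\eta'$ maps $\W'$ isomorphically onto \eqref{brown}. Thus $\W$ and $\W'$ are identified with one and the same quotient of $\Y(\g_n)$. For any $\f$-module $V$, the space of \emph{Whittaker coinvariants}
$$
\Co(V)=V/\,\m_\chi V
$$
is a module of $\W'$, hence of $\Y(\g_n)$.

All this also applies to $\Y(\gl_n)$ and $\f=\gl_{nl}$ for any $l$. Then $j,h=1,\ldots,l$, the $F^{jh}_{ik}$ are the matrix units, all $u_j=u$, and $\omega(F^{jh}_{ik})=F^{l+1-h,l+1-j}_{ki}$. The analogue of \eqref{brown} is in \cite[Section 12]{BK1}. In this case the formula for $\beta$ shows that tensoring $V$ with the character $-z\operatorname{tr}$ replaces the action of $T(u)$ on $\Co(V)$ by that of
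\begin{equation}\label{shift}
(1-z/u)^l\,T(u-z)\,.
\end{equation}

Return to $\Y(\g_n)$, and let $l=l_0+2l_1+\ldots+2l_m$. Take the Levi subalgebra
$$
\kk=\f_0\oplus\gl_{nl_m}\oplus\ldots\oplus\gl_{nl_1}\subset\f\,,
$$
where $\f_0$ occupies the $l_0$ middle columns and the other summands occupy successive groups of columns to the right. Put $\q=\kk+\p$. For a $\kk$-module $K$ put $\Ind K=\U\ot_{\U(\q)}(K\ot\CC_{-\rho_\q})$. The next proposition takes the place of \cite[Theorem 3.1]{KN1}.

\begin{proposition}\label{induce}
For any modules $K_0,K_m,\ldots,K_1$ of the summands of $\kk$ there is a natural equivalence of $\Y(\g_n)$-modules
$$
\Co\bigl(\Ind(K_0\ot K_m\ot\ldots\ot K_1)\bigr)\cong\Co(K_0)\ot\Co(K_m)\ot\ldots\ot\Co(K_1)\,.
$$
\end{proposition}

\begin{proof}
For any $K$ we have $\Ind K=\U(\m)\ot_{\U(\m\cap\kk)}K$ as an $\m$-module. So $v\mapsto1\ot v$ identifies the Whittaker coinvariants of $K$ with $\Co(\Ind K)$. An element $w\in\W'$ acts on $1\ot v$ through its projection $\bar w\in\U(\p\cap\kk)$, shifted by $-\rho_\q$. Taking $K=\U(\kk)$ we see that $\bar w$ lies in the algebra $\W'$ of $\kk$. The map $\eta'$ of $\kk$ is injective on that algebra, and takes $\bar w$ to $\eta'(w)$. Since $\beta$ is the composition of the comultiplication with the maps $\beta$ of the summands, the claim follows.
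\end{proof}

Let $\h\subset\f$ consist of the diagonal matrices. Take the upper triangular Borel subalgebra, with the half-sum of positive roots $\rho$. Denote by $M_\mu$ and $L_\mu$ the Verma module and the irreducible module of highest weight $\mu-\rho$. Identify a skew array $A$ with the weight $F^{jj}_{ii}\mapsto a_{ij}$. Then the irreducible objects of the parabolic category $\OO^\p$ are the $L_A$ for all tableaux $A$. Let $M^\p_A=\Ind U_A$ be the generalized Verma module; here $\kk=\lv$. By Proposition \ref{induce} we have $\Co(M^\p_A)=U_A$. Put
$$
V_A=\Co(L_A)\,.
$$

\begin{lemma}\label{exact}
The functor $\Co$ is exact on the modules finitely generated over $\U(\m)$. We have $V_A\ne0$ if and only if $L_A$ has Gelfand--Kirillov dimension $d$.
\end{lemma}

\begin{proof}
The first argument is that of B.\,Kostant \cite{K}. The union of the spaces $(V/\m_\chi^kV)^*$ is an $\f$-submodule of $V^*$. It is an exact functor of $V$ by the Artin--Rees property of $\U(\m)$. Its space of Whittaker vectors for $-\chi$ is $\Co(V)^*$, so Skryabin's theorem gives the exactness. Now write $\ch L_A=\sum_Cc_{AC}\ch M^\p_C$. Then
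\begin{equation}\label{dim}
\dim V_A=\sum_Cc_{AC}\dim U_C\,.
\end{equation}
Give the entries of $F^{jh}$ the degree $j-h$. The Hilbert series of $L_A$ is a Laurent polynomial in $x$ divided by $d$ factors of the form $1-x^s$, and the value of the numerator at $x=1$ is \eqref{dim}.
\end{proof}

\begin{lemma}\label{ext}
There is a natural equivalence of $\Y(\g_n)$-modules $\Co(V)\cong\Ext^d_\U(Q,V)$, where the action on the right comes from $\W$.
\end{lemma}

\begin{proof}
The standard relative complex with the terms $\U\ot_{\U(\p)}(\Lambda^k(\f/\p)\ot Q)$ is functorial in $Q$, so $\W$ acts on it. The module $Q$ is free of rank one over $\U(\p)$. Hence the obvious maps from $\U\ot\Lambda^k\m$ identify this complex with the Koszul resolution of $Q$. As $\m$ is nilpotent, we get $\Ext^d_\U(Q,V)=V/\m_\chi V$. On the last term $\Hom_\p(\Lambda^d(\f/\p)\ot Q,V)=V$, an element $w\in\W$ acts as its image $w'$ under the automorphism $x\mapsto x+2\rho_\p(x)$ of $\U(\p)$. Taking $V=\U$ shows that $w'\in\W'$, and clearly $\eta'(w')=\eta(w)$.
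\end{proof}

The isomorphism $w\mapsto w'$ appears in \cite{BGK}. For a Harish-Chandra bimodule $Z$ over $\U$, consider the $\W$-bimodule $Z_\dagger=\Hom_\U(Q,Z\ot_\U Q)$. We call $Z$ \emph{free} if $Z=K\ot\U$ for a finite-dimensional $\f$-module $K$. Then $Z\ot_\U V=K\ot V$. Free bimodules are projective among the Harish-Chandra bimodules, and each of the latter has a presentation by free ones.

\begin{lemma}\label{bimod}
For any $\f$-module $V$, any $k$ and any free $Z$ there is an isomorphism
$$
Z_\dagger\ot_\W\Ext^k_\U(Q,V)\to\Ext^k_\U(Q,Z\ot_\U V)
$$
of $\W$-modules, natural in $V$ and with respect to all homomorphisms of free bimodules.
\end{lemma}

\begin{proof}
Apply the exact functor $Z\ot_\U-$ to an extension class, and compose with an element of $Z_\dagger$. This map is natural as stated. By adjunction it becomes the composition map
$$
\Hom_\U(K^*\ot Q,Q)\ot_\W\Ext^k_\U(Q,V)\to\Ext^k_\U(K^*\ot Q,V)\,.
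$$
In Skryabin's category the module $K^*\ot Q$ is finitely generated and projective. So it is a direct summand of a finite sum of copies of $Q$, and for $Q$ the composition map is bijective.
\end{proof}

We need the following result of Losev \cite[Theorem 1.3.1 and Section 3.5]{L1}; see also \cite{G}. The functor $Z\mapsto Z_\dagger$ is exact. Take the bimodules whose associated variety lies in the closure of the nilpotent orbit of $\chi$, modulo those whose variety is smaller than this closure. The functor identifies this quotient category with a full subcategory, closed under subquotients, of the category of equivariant finite-dimensional $\W$-bimodules. Equivariance refers to the centralizer of the $\mathfrak{sl}_2$-triple in the simply connected group. As $l$ is odd, this centralizer is $Sp_n$ or $Spin_n$. It is connected, so subbimodules and homomorphisms are automatically equivariant.

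Let $\Omega$ be a coset of the weight lattice of $\f$ which contains a tableau. Let $\OO_\Omega$ consist of the modules from $\OO^\p$ with weights in $\Omega$. By adding integers to the entries, we find a tableau $A_0\in\Omega$ which is a dominant regular weight, and whose columns $j>0$ correspond to one-dimensional modules. Put $M=M^\p_{A_0}$. The module $\Co(M)=U_{A_0}$ is irreducible already over $\g_n$.

\begin{proposition}\label{quot}
The functor $\Co$ identifies the quotient of $\OO_\Omega$ by its kernel with a full subcategory of $\Y(\g_n)$-modules, closed under subquotients. In particular, the non-zero modules $V_A$ with $A\in\Omega$ are irreducible and pairwise non-equivalent.
\end{proposition}

\begin{proof}
For $l=1$ there is nothing to prove. By \cite{BG}, the functor $Z\mapsto Z\ot_\U M_{A_0}$ is an equivalence from the Harish-Chandra bimodules having the central character of $M_{A_0}$ on the right to the modules from $\OO$ with weights in $\Omega$. It divides the Gelfand--Kirillov dimension by two \cite[Kapitel 10]{J2}. The quotient $M$ of $M_{A_0}$ corresponds to $\U/I$, where $I$ is the annihilator of $M$.

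Every $V\in\OO_\Omega$ is a quotient of some $K\ot M_{A_0}$. The adjoint map $M_{A_0}\to K^*\ot V$ factors through $M$, so $V$ is a quotient of $K\ot M$. Thus $\OO_\Omega$ corresponds to the bimodules with $ZI=0$, and for them $Z\ot_\U M_{A_0}=Z\ot_\U M$. By applying Lemmas \ref{ext} and \ref{bimod} to a free presentation of $Z$, we get a natural isomorphism
\begin{equation}\label{tens}
\Co(Z\ot_\U M)\cong Z_\dagger\ot_\W\Co(M)\,.
\end{equation}

The associated variety of $\U/I$ is the closure of the Richardson orbit of $\p$. This is the orbit of $\chi$, of dimension $2d$. Since $\Co(M)$ is irreducible, Lemma \ref{exact} shows that exactly one composition factor of $\U/I$ has dimension $2d$. By Losev's theorem the quotient algebra $(\U/I)_\dagger$ of $\W$ is then simple. It acts on $\Co(M)$, so it equals $\End\Co(M)$. If $ZI=0$, the right action of $\W$ on $Z_\dagger$ factors through this algebra. On the bimodules with this property, tensoring with $\Co(M)$ is an equivalence onto the category of $\W$-modules. The proposition now follows from \eqref{tens} and Losev's theorem.
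\end{proof}

Conjugation by the element of $O_n$ which defines $\sharp$ preserves $\p$, $\m$ and $\chi$, and commutes with $\beta$. Hence $V_{A^\sharp}\cong V_A^\sharp$.

\begin{proposition}\label{rule}
{\rm(i)} If $A$ is standard, then $V_A$ is the top factor of $U_A$. So its highest weight is given by \eqref{rows}.

{\rm(ii)} If $B$ is not exceptional, then $V_B\ne0$ only when $B$ or $B^\sharp$ is standard.
\end{proposition}

\begin{proof}
(i) For a tableau $C=(c_{ij})$ put $s(C)=\sum_{i,j}(n+1-2i)\operatorname{Re}c_{ij}$. The largest real part of an eigenvalue of $H$ on $U_C$ is $s(C)/2$ plus a constant. It suffices to show that $s(C)<s(A)$ for every composition factor $L_C$ of $M^\p_A$ with $C\ne A$. Indeed, then the top vector of $U_A$ has a non-zero image in $V_A$, which is therefore irreducible by Proposition \ref{quot}.

For real $x$ let $a_j(x)$ and $c_j(x)$ be the numbers of entries with real part at least $x$ in column $j$ of $A$ and of $C$. The sum of the distances between the real parts of pairs of entries in that column of $C$ is $\int c_j(n-c_j)\,dx$. Hence
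\begin{equation}\label{ineq}
s(C)\le\sum_j\int c_j(x)\,(n-c_j(x))\,dx\,,
\end{equation}
with equality exactly when $C$ is ordered. By the strong linkage principle, $C$ is obtained from $A$ by exchanges of two entries of the same coset, each moving the larger entry to a later box. Fix $x$, and let $j$ run through the columns of one coset. Then the partial sums of $c_j-a_j$ are not positive, and the total sum is zero. The numbers $a_j$ weakly increase because $A$ is standard. Summation by parts gives $\sum_ja_j(c_j-a_j)\ge0$. Therefore
$$
\sum_ja_j(n-a_j)-\sum_jc_j(n-c_j)=\sum_j(c_j^2-a_j^2)\ge\sum_j(c_j-a_j)^2.
$$
Together with \eqref{ineq} this shows that $s(C)\le s(A)$, with equality only for $C=A$.

(ii) Let $V_B\ne0$. Replacing $B$ by $B^\sharp$ if necessary, we may assume that $V_B$ is similar to the top factor of $U_D$ for an ordered $D$. The matrix $u^{2r}(u\pm\frac12)\,\beta(S(u))$ is a monic polynomial in $u$ of degree $l$. So the highest weight of $V_B$ has the form \eqref{rows} for some skew array of width $l$; for the middle row we use that $\mu_{(n+1)/2}(u)$ is even. By Lemma \ref{sort} and (i), we have $V_B\cong V_A$ for a standard $A$ of width $l$.

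The centre of $\U$ acts on Whittaker coinvariants through $\W'$. So $L_A$ and $L_B$ have the same central character, and $A$ and $B$ have the same multiset of entries. Hence each coset occurs equally often among their columns. Permute the columns of $A$, keeping their order within each coset, so that the cosets match those of $B$. The tableau stays standard and $V_A$ does not change. Now $A-B$ is integral, and $A=B$ by Proposition \ref{quot}.
\end{proof}

\begin{corollary}\label{real}
Every irreducible $\Y(\g_n)$-module is similar to some $V_B$. Every irreducible $\Y(\gl_n)$-module is similar to $\Co(L_B)$ for a standard tableau $B$ for $\gl_n$.
\end{corollary}

\begin{proof}
In the first case the module is similar to a composition factor of some $U_A=\Co(M^\p_A)$, and Proposition \ref{quot} applies. In the second case it is similar to the top factor of $U_B$ for a standard $B$. The proof of Proposition \ref{rule}(i) shows that the top vector survives in $\Co(L_B)$. Tensor $L_B$ with a generic character and with the trivial module of $\g_n$, and induce as in Proposition \ref{induce}. The induced module is irreducible by the linkage principle. By Proposition \ref{quot} and \eqref{shift}, a shift of $\Co(L_B)$ is irreducible over $\Y(\g_n)$. So $\Co(L_B)$ is irreducible.
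\end{proof}

\section{Contravariant duality}

Let $R$ be a ring of formal power series over $\CC$ in finitely many variables, with the maximal ideal $\rr$. Fix a character $\psi:\lv\to\rr$. Let $\OO_R$ be the category of $\U\ot R$-modules $V=\bigoplus_{\nu\in\Omega}V^\nu$ such that $V^\nu$ is free of finite rank over $R$, the algebra $\h$ acts on $V^\nu$ by $\nu+\psi$, and $V/\rr V\in\OO_\Omega$. Put $V^\vee=\bigoplus_\nu\Hom_R(V^\nu,R)$, where $\f$ acts through the matrix transposition. Duals of $\Y(\g_n)\ot R$-modules will also be taken over $R$.

Nakayama's lemma, applied to each $V^\nu$, shows that $V$ is finitely generated over $\U(\m)\ot R$. So $\Co(V)$ is finitely generated over $R$. By Lemma \ref{exact}, tensoring with $\Co(V)$ is exact on $R$-modules of finite length. Hence $\Co(V)$ is free. A comparison of ranks shows that the right exact functor $\Co$ is exact on $\OO_R$. It also commutes with changes of the ring $R$.

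\begin{proposition}\label{duality}
Let $R=\CC[[t]]$. For $V\in\OO_R$ there is a natural isomorphism of $\Y(\g_n)\ot R$-modules $\Co(V^\vee)\cong\Co(V)^\vee$.
\end{proposition}

\begin{proof}
Put $\Do(V)=\Co(V^\vee)^\vee$. This functor is exact, and we have to show that $\Do\cong\Co$.

Let $\widehat V=\Hom_R(V^\vee,R)$, where $\U$ acts through $\omega$. By \eqref{omega} we have $\Do(V)=\Hom_\U(Q,\widehat V)$. The module $\widehat V$ is the product $\prod_\nu V^\nu$ twisted by an inner automorphism. The simply connected group of $\f$ acts on the free bimodules $Z$ and commutes with their homomorphisms. So the operation $V\mapsto\widehat V$ commutes with $Z\ot_\U-$, naturally in $Z$. Lemma \ref{ext}, and Lemma \ref{bimod} for $k=d$ and $k=0$, now give isomorphisms
\begin{equation}\label{both}
\Co(Z\ot_\U V)\cong Z_\dagger\ot_\W\Co(V)\,,\qquad\Do(Z\ot_\U V)\cong Z_\dagger\ot_\W\Do(V)
\end{equation}
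which are $R$-linear and natural in the free bimodule $Z$.

Let $M_R=\Ind(U_{A_0}\ot R)$, where $\lv$ acts on $R$ by $\psi$. We claim that $\Do(M_R)\cong\Co(M_R)$. It suffices to prove this for the universal character $\psi$, with $R$ in $r$ variables. Then the canonical map $M_R\to M_R^\vee$ is injective, and therefore so is the map
$$
\Do(M_R)\to\Do(M_R^\vee)=\Co(M_R)^\vee.
$$
On $\Co(M_R)=U_{A_0}\ot R$ the matrix $S(u)$ acts as in an evaluation module of $\g_n$, times a scalar series. So $\Co(M_R)^\vee\cong\Co(M_R)$, and every submodule has the form $U_{A_0}\ot\mathfrak a$ for an ideal $\mathfrak a\subset R$. Since $\Do(M_R)$ is free and not zero, its image corresponds to a non-zero principal ideal. This proves the claim.

Again let $R=\CC[[t]]$. Decompose $V\in\OO_R$ according to the central characters modulo $t$. As $A_0$ is dominant, $\Hom(M_R,V)$ is the space of weight $A_0-\rho$ in the summand with the central character of $M$. This functor of $V$ is exact and commutes with reduction modulo $t$. By adjunction the same is true of $\Hom(K\ot M_R,V)$ for finite-dimensional $K$. So a surjection $K\ot M\to V/tV$ lifts to a surjection $K\ot M_R\to V$. Thus every $V$ has a presentation by the projective modules $K\ot M_R$.

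By the equivalence of \cite{BG} and the projectivity of free bimodules, every homomorphism $K_1\ot M\to K_2\ot M$ is induced by a homomorphism $K_1\ot\U\to K_2\ot\U$. By Nakayama's lemma, every homomorphism $K_1\ot M_R\to K_2\ot M_R$ is an $R$-linear combination of the induced ones. Hence \eqref{both} and the claim give an isomorphism of the functors $\Co$ and $\Do$ on the full subcategory formed by the modules $K\ot M_R$. It extends to $\OO_R$ by taking presentations.
\end{proof}

\section{Parabolic induction}

Keep the subalgebras $\kk\subset\q\subset\f$ of Section 2. Let $\zeta$ be an integral weight which is a character of $\kk$, and is positive on the coroots of the nilradical of $\q$. Let $R=\CC[[t]]$. For a module $K$ from the category $\OO$ of $\kk$ put $K_R=K\ot R$, where $\kk$ acts on $R$ by $t\zeta$. There is a canonical map, natural in $K$,
\begin{equation}\label{can}
\Ind K_R\to\Coind K_R=(\Ind K_R^\vee)^\vee.
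\end{equation}
The Jantzen submodule $J^k\subset\Ind K$ is the reduction modulo $t$ of the preimage of $t^k\Coind K_R$.

Let $\bar M_\mu$ be the Verma module of $\kk$ with $\Ind\bar M_\mu=M_\mu$, and let $\bar L_\mu$ be its irreducible quotient. Put $\Delta_\mu=\Ind\bar L_\mu$. Define polynomials by the radical filtrations,
$$
m_{\mu\nu}(q)=\sum_k\,[\,\rad^kM_\mu/\rad^{k+1}M_\mu:L_\nu\,]\,q^k,\qquad
d_{\mu\nu}(q)=\sum_k\,[\,\rad^k\Delta_\mu/\rad^{k+1}\Delta_\mu:L_\nu\,]\,q^k.
$$

We recall three known facts. Firstly, every block of $\OO$ is the category of modules of a non-negatively graded algebra, semisimple in degree $0$ and generated in degrees $0$ and $1$, and the Verma modules admit gradings \cite{BGS,So}. Secondly, let $\la$ be antidominant, and let $w_0$ be the longest element of its integral Weyl group. Let $x$ and $y$ be elements of that group, shortest in their cosets modulo the stabilizer of $\la$. Then by \cite{BGS,I}
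\begin{equation}\label{kl}
m_{x\la,y\la}(q)=q^{\ell(x)-\ell(y)}\,P_{w_0x,w_0y}(q^{-2})\,,
\end{equation}
where $P$ is the Kazhdan--Lusztig polynomial; the remaining $m_{\mu\nu}$ vanish. Thirdly, by \cite{BB,HX,X}
\begin{equation}\label{vsum}
\sum_{k\ge1}\ch\rad^kM_\mu=\sum_\alpha\ch M_{s_\alpha\mu}\,,
\end{equation}
where $\alpha$ runs through the positive roots with $\mu(\alpha^\vee)\in\{1,2,\ldots\}$.

Let $\Gamma$ be the orbit of $\mu$ under the Weyl group of $\kk$. Consider modules whose composition factors occur in the $M_\ka$ with $\ka\in\Gamma$. The \emph{upper part} of such a module is the generalized eigenspace of the central element of $\kk$ dual to $\zeta$, for the eigenvalue it has on the highest vector of $M_\mu$. We regard it as a $\kk$-module shifted by $\rho_\q$, so that the upper part of $\Delta_\ka$ is $\bar L_\ka$. This is an exact functor, and a composition factor $L_\nu$ has a non-zero upper part exactly when $\nu\in\Gamma$.

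\begin{lemma}\label{hybrid}
We have $m_{\mu\nu}(q)=\sum_{\ka\in\Gamma}m_{\mu\ka}(q)\,d_{\ka\nu}(q)$.
\end{lemma}

\begin{proof}
For a graded module generated in one degree, the radical filtration is the filtration by degree. Grade $M_\mu$ with its generator in degree $0$. Let $V_i\subset M_\mu$ be generated by the components of degrees at least $i$ which belong to the idempotents labelled by $\Gamma$. As an $\f$-module, $V_i$ is generated by its upper part $K_i\subset\bar M_\mu$. Hence $V_i=\Ind K_i$. The quotient $V_i/V_{i+1}=\Ind(K_i/K_{i+1})$ is generated in degree $i$, and its radical has no composition factors labelled by $\Gamma$. So $K_i/K_{i+1}$ is semisimple, and the multiplicity of $\bar L_\ka$ in it is the coefficient at $q^i$ in $m_{\mu\ka}(q)$. Now sum over $i$.
\end{proof}

The matrix $(m_{\mu\ka})$ with $\mu,\ka\in\Gamma$ is unitriangular. So Lemma \ref{hybrid} and \eqref{kl} express every $d_{\mu\nu}$ through Kazhdan--Lusztig polynomials.

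In the next proof we use a part of the conjecture of M.\,Kashiwara, established in \cite{Mo} and also in \cite{D,Ga}. It says that for a semisimple perverse sheaf on a complex algebraic variety and for a regular function, the quotients of the monodromy filtration on the nearby cycles are semisimple.

\begin{lemma}\label{semi}
The layers of the Jantzen filtration of $\Delta_\mu$ are semisimple.
\end{lemma}

\begin{proof}
First let $\mu$ be regular. Write $\mu=w\la$ with antidominant $\la$. Let $G$ be the simply connected group of $\f$. Let $G_{\mathfrak b}\subset G_\q$ be its Borel and parabolic subgroups, and $G_{\mathfrak n}$ the unipotent radical of $G_{\mathfrak b}$. By the localization theorem \cite[Section 3]{BB}, the $\f$-modules with the generalized central character of $L_\mu$ are equivalent to monodromic $D$-modules on $G/G_{\mathfrak n}$, with the generalized monodromy determined by $\la$. Coherent $G_{\mathfrak n}$-equivariant objects are regular holonomic. The Bruhat cell of any element $x$ of the Weyl group carries one irreducible such object. Its extensions by $!$, $!*$ and $*$ correspond to $M_{x\la}$, $L_{x\la}$ and $M_{x\la}^\vee$.

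Put $Y=G_\q wG_{\mathfrak b}/G_{\mathfrak n}$. Let $v^*$ be the highest vector of the irreducible $G$-module of highest weight $\zeta$. Let $v$ be a vector of the dual module such that $wv$ is its lowest vector, and put $f(g)=\langle v^*,gv\rangle$. On $G_\q wG_{\mathfrak b}$, and hence on its closure, this function is semi-invariant under $G_\q$ on the left, with the character $-\zeta$, and under $G_{\mathfrak b}$ on the right. For $x$ in the Weyl group we have $f(x)\ne0$ exactly when $xw^{-1}$ fixes $\zeta$, that is, lies in the Weyl group of $\kk$. So $f$ is a regular function on the closure of $Y$, and its zero set is the boundary. In particular, the embedding $j$ of $Y$ is affine, and $j_!$ and $j_*$ are exact.

Let $\LL$ be the restriction to $Y$ of the $D$-module of $L_\mu$. For a large integer $p$ put $\LL_p=\LL\ot f^t\,\CC[t]/(t^p)$. Denote by $V_!\to V_*$ the homomorphism of $\f$-modules corresponding to $j_!\LL_p\to j_*\LL_p$. Let us identify it with \eqref{can} modulo $t^p$.

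The cells in $Y$ correspond to the weights from $\Gamma$. Therefore the characters of $V_!$ and $V_*$ are integral combinations of the $\ch M_\ka$ with $\ka\in\Gamma$. A subquotient of either module is supported on the boundary if and only if its upper part is zero. So $V_!$ and $V_*$ have the same upper part $K$, and both have the character of $\Ind K$. The module $V_!$ has no non-zero quotient supported on the boundary, and $V_*$ has no such submodule. Hence the canonical map $\Ind K\to V_!$ is surjective, and $V_*\to\Coind K$ is injective. By the equality of characters both are bijective.

By exactness, $K$ is free over $\CC[t]/(t^p)$ and $K/tK=\bar L_\mu$. Since $L_\mu$ is a weight module and $f$ is semi-invariant on the left, every $y\in\h$ acts on $V_*$ as a semisimple operator plus $t\zeta(y)$, after changing the sign of $t$ if necessary. Twisting $K$ by $-t\zeta$ thus gives a module from the category $\OO$ of $\kk$, in which $\bar L_\mu$ has no self-extensions. So $K\cong(\bar L_\mu)_R/t^p$, as required.

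The cokernel $\Psi$ of $V_!\to V_*$ corresponds to the unipotent nearby cycles of $\LL$, and $t$ acts on it as a multiple of the logarithm of monodromy \cite[Section 4.2]{BB}. The layer $J^0/J^1=L_\mu$ is irreducible. For $k\ge1$ the snake lemma identifies $J^k$ with $\ker t\cap t^{k-1}\Psi$. Hence $J^k/J^{k+1}$ embeds into the quotient of degree $1-k$ of the monodromy filtration of $\Psi$, which is semisimple.

Now let $\mu$ be arbitrary. Choose a regular $\mu'$ with integral $\mu'-\mu$, so that for the positive integral roots we have $\mu'(\alpha^\vee)>0$ exactly when $\mu(\alpha^\vee)>0$. The translation functor $\Theta$ from $\mu'$ to $\mu$ is exact and commutes with duality. It takes irreducible modules to irreducible modules or to zero, $L_{\mu'}$ to $L_\mu$, and $M_{x\mu'}$ to $M_{x\mu}$ for all $x$ in the integral Weyl group \cite[Kapitel 2]{J1}. The same holds for $\kk$. Therefore $\ch\Theta\Delta_{\mu'}=\ch\Delta_\mu$.

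By the tensor identity, $\Theta\Ind(\bar L_{\mu'})_R$ is filtered by modules induced from $R$-free modules of $\kk$. The equality of characters leaves only one of them, induced from a deformation of $\bar L_\mu$ in the direction $\zeta$. As above, this deformation is $(\bar L_\mu)_R$. So $\Theta$ takes the map \eqref{can} for $\mu'$ to a multiple of that for $\mu$. The multiplier is a unit of $R$ because $\Theta L_{\mu'}\ne0$. Thus $\Theta$ takes one Jantzen filtration to the other, and the layers remain semisimple.
\end{proof}

\begin{proposition}\label{jantzen}
For every weight $\mu$, the Jantzen filtration of $\Delta_\mu$ coincides with its radical filtration.
\end{proposition}

\begin{proof}
By Lemma \ref{semi} we have $\rad^k\Delta_\mu\subset J^k\Delta_\mu$. It suffices to prove the vanishing of
$$
e_\mu=\sum_{k\ge1}\,\bigl(\ch J^k\Delta_\mu-\ch\rad^k\Delta_\mu\bigr).
$$
The Shapovalov map of $M_\mu$ factors through $\Coind\bar M_\mu$, and the second factor is coinduced from the Shapovalov map of $\bar M_\mu$. So for $K=\bar M_\mu$ the determinant of \eqref{can} on a weight space is the part of the Shapovalov determinant which corresponds to the roots outside $\kk$, evaluated at $\mu+t\zeta$. Each of its linear factors vanishes at $t=0$ to order at most one. The order of the determinant is the dimension of that weight space in $\bigoplus_{k\ge1}J^k$, and is additive in $K$ on short exact sequences. Hence
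$$
\sum_{\ka\in\Gamma}m_{\mu\ka}(1)\sum_{k\ge1}\ch J^k\Delta_\ka
$$
equals the part of the right hand side of \eqref{vsum} with the roots outside $\kk$. On the other hand, differentiating the equality of Lemma \ref{hybrid} at $q=1$ turns the left hand side of \eqref{vsum} into
$$
\sum_{\ka\in\Gamma}m'_{\mu\ka}(1)\ch\Delta_\ka+\sum_{\ka\in\Gamma}m_{\mu\ka}(1)\sum_{k\ge1}\ch\rad^k\Delta_\ka\,.
$$
Therefore $\sum_\ka m_{\mu\ka}(1)\,e_\ka$ is a combination of the $\ch\Delta_\ka$ with $\ka\in\Gamma$. But it involves no $\ch L_\ka$ with $\ka\in\Gamma$, so it is zero. This holds for every $\mu\in\Gamma$, and by unitriangularity all $e_\ka=0$.
\end{proof}

\section{Intertwining operators}

Fix an irreducible $\Y(\g_n)$-module $X$ and irreducible $\Y(\gl_n)$-modules $N_1,\ldots,N_m$. Fix highest vectors in $X$ and in all $N_a$ and $N_a'$. For $z\in\CC^m$ put
$$
\Phi(z)=X\ot N_m(z_m)\ot\ldots\ot N_1(z_1)\,.
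$$
Realize $\Hy_m$ by signed permutations of $1,\ldots,m$. Let $\Phi_\si(z)$ be the product which starts with $X$, and whose $a$-th factor from the right is $N_b(z_b)$ if $\si^{-1}(a)=b$, and $N_b(z_b)'$ if $\si^{-1}(a)=-b$; here $b>0$. The longest element $\si_0$ changes all the signs. By Lemma \ref{dual} we have $\Phi_{\si_0}(z)\cong\Phi(z)^\vee$.

Replacing the factors by similar modules multiplies $S(u)$ by the same scalar series on all $\Phi_\si(z)$. This affects neither submodules nor intertwining operators. So by Corollary \ref{real} we may assume that $X=V_{B_0}$ and $N_a=\Co(L_{B_a})$. Subtract $z_a$ from all entries of $B_a$. Put the resulting arrays to the right of $B_0$ in the order $a=m,\ldots,1$, and complete them to a skew array. We get a tableau $B=B(z)$. The widths $l_a$ of the $B_a$ determine $\f$ and $\kk$. By Proposition \ref{induce} and \eqref{shift},
\begin{equation}\label{model}
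\Phi(z)\ \text{ is similar to }\ \Co(\Delta_{B(z)})\,.
\end{equation}
When speaking of composition factors we identify these two modules.

\begin{proposition}\label{generic}
The module $\Phi(z)$ is irreducible outside a countable union of hyperplanes of the form $z_a\pm z_b=c$ or $z_a=c$. For any $\si\in\Hy_m$ there is a unique intertwining operator
$$
I_\si(z):\Phi(z)\to\Phi_\si(z)\,,
$$
rational in $z$, which maps the top vector to the top vector. It is regular and invertible wherever $\Phi(z)$ is irreducible.
\end{proposition}

\begin{proof}
Outside such a union the module $\Delta_{B(z)}$ is irreducible by the linkage principle, and Proposition \ref{quot} applies. Let $\Phi(z)$ be irreducible. By \eqref{topwt} it is equivalent to the top factor of $\Phi_\si(z)$, hence by dimension to $\Phi_\si(z)$. Choose elements $y_i\in\Y(\g_n)$ which take the top vector $\xi$ of $\Phi(z)$ to a basis. On a Zariski neighbourhood of $z$ the module stays irreducible and the $y_i\xi$ stay a basis. There the normalized operator is given by $y_i\xi\mapsto y_i\xi_\si$, where $\xi_\si$ is the top vector of $\Phi_\si(z)$. So it is regular.
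\end{proof}

By uniqueness these operators satisfy the cocycle relation. In particular, $I_\si$ is a product of elementary operators. An elementary operator acts either on $X$ and the next factor, or on two adjacent factors as their normalized $\Y(\gl_n)$-intertwiner, which exists by the same argument. So it is a rational function of just one of the linear forms $z_a$ and $z_a\pm z_b$. Also by uniqueness, for the module \eqref{sym} the operator given by the extremal cocycle is $I_\si(z)$ times a scalar function. Up to a constant, this function is the one computed in \cite[Proposition 5.9]{KN1}.

Call $\ga\in\CC^m$ \emph{regular} if all $\ga_a$ and all $\ga_a\pm\ga_b$ with $a\ne b$ differ from zero. Then for any $z$ the operator $I_\si(z+t\ga)$ is defined and invertible over $\CC(t)$. For $k\in\ZZ$ let $\Phi^k_\si\subset\Phi(z)$ consist of the values $v(0)$ of those vector-valued power series $v(t)$ for which
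$$
t^{-k}\,I_\si(z+t\ga)\,v(t)
$$
has no pole at $t=0$. These subspaces form a finite descending filtration of $\Phi(z)$ by $\Y(\g_n)$-submodules. The dimension of $\Phi^k_\si/\Phi^{k+1}_\si$ is the number of elementary divisors of $I_\si(z+t\ga)$ equal to $t^k$. Write $\Phi^k=\Phi^k_{\si_0}$.

\begin{theorem}\label{main}
Let $X$ and $N_1,\ldots,N_m$ be any irreducible finite-dimensional modules, and let $z$ be any point of $\CC^m$. Let $\ga_1>\ldots>\ga_m>0$ be integers.

{\rm(i)} The filtration of $\Phi(z)$ by the submodules $\Phi^k$ does not depend on $\ga$.

{\rm(ii)} Every layer $\Phi^k/\Phi^{k+1}$ is a semisimple $\Y(\g_n)$-module.

{\rm(iii)} Every composition factor of $\Phi(z)$ is equivalent to $V_A$ for a unique tableau $A$ such that the weight $A-B$ is integral. Let $V_{B^*}$ be the top factor. Then $d_{BB^*}(q)$ is a power of $q$, and whenever $A-B$ is integral and $V_A\ne0$ we have
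$$
\sum_k\,[\,\Phi^k/\Phi^{k+1}:V_A\,]\,q^k=d_{BA}(q)\big/d_{BB^*}(q)\,.
$$
\end{theorem}

\begin{proof}
Let $\zeta$ be the character of $\kk$ which vanishes on $\f_0$ and equals $-\ga_a\operatorname{tr}$ on $\gl_{nl_a}$. Its values on the groups of columns, from left to right, are $\ga_1,\ldots,\ga_m,0,-\ga_m,\ldots,-\ga_1$. So $\zeta$ satisfies the assumptions of Section 4. Put $V=\Ind(\bar L_B)_R$. This module belongs to $\OO_R$ for $\psi=t\zeta$. Since $\bar L_B$ is self-dual, \eqref{can} is a map $\phi:V\to V^\vee$.

Proposition \ref{induce} and \eqref{shift} identify $\Co(V)$ with $\Phi(z+t\ga)$, up to multiplying $S(u)$ by a scalar series. Proposition \ref{duality} and Lemma \ref{dual} identify $\Co(V^\vee)$ with $\Phi_{\si_0}(z+t\ga)$, up to the same series. The map $\phi$ becomes bijective after inverting $t$, and hence so does $\Co(\phi)$. By Proposition \ref{generic} the module $\Phi(z+t\ga)$ is absolutely irreducible over $\CC((t))$. Therefore
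$$
\Co(\phi)=t^s\,c(t)\,I_{\si_0}(z+t\ga)
$$
for an integer $s$ and a unit $c(t)\in R$.

For $k\ge1$ the submodule $J^k\Delta_B$ is the image in $V/tV$ of the kernel of $V/t^kV\to V^\vee/t^kV^\vee$. These modules have finite length, so this construction commutes with $\Co$ by Lemma \ref{exact}. By Proposition \ref{jantzen} we get
\begin{equation}\label{final}
\Phi^{k-s}=\Co(J^k\Delta_B)=\Co(\rad^k\Delta_B)\qquad\text{for all}\ k\ge0\,.
\end{equation}
Proposition \ref{quot} now gives (ii) and the first claim of (iii). It also shows that the multiplicity of $V_A$ in the layer number $k-s$ is the coefficient at $q^k$ in $d_{BA}(q)$.

The top factor has multiplicity one. It lies in the layer number $0$, because $I_{\si_0}$ commutes with $H$ and maps the top vector to the top vector. So $d_{BB^*}(q)=q^s$, which completes the proof of (iii). In particular, $s$ does not depend on $\ga$, and \eqref{final} gives (i).
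\end{proof}

The polynomials in the theorem are given by \eqref{kl} and Lemma \ref{hybrid}, and the dimensions of the $V_A$ by \eqref{dim}. Unless $\g_n=\so_2$ and $X$ has weights outside $\frac12\ZZ$, Proposition \ref{rule} lists the non-zero $V_A$: one of $A$ and $A^\sharp$ has to be standard. If $B_0$ is standard, then $B^*$ is obtained by sorting the rows of $B$ within each coset.

For the module \eqref{sym} we have $l=2m+1$ and $\kk=\lv$. Column $0$ of $B$ is the half-sum of the positive roots of $\g_n$, and the factor $P_z^\nu$ contributes the column
$$
\bigl(\,\nu-z+\tfrac{n-1}2\,,\ -z+\tfrac{n-3}2\,,\ \ldots\,,\ -z-\tfrac{n-1}2\,\bigr).
$$
Here $\Delta_B$ is a generalized Verma module, so the $d_{BA}(q)$ are parabolic Kazhdan--Lusztig polynomials.

\begin{corollary}
In the setting of Theorem \ref{main}, the leading coefficient of $I_{\si_0}(z+t\ga)$ at $t=0$ has a semisimple image. The exponent of $t$ in the leading term is the lowest exponent of $q$ in the ratios $d_{BA}/d_{BB^*}$ with $V_A\ne0$. If the leading coefficient is invertible, then $\Phi(z)$ is semisimple.
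\end{corollary}

\begin{proof}
The image of the leading coefficient is equivalent to the first non-zero layer.
\end{proof}

Let us turn to the other elements of $\Hy_m$. In the Grothendieck group put
$$
\delta(\Phi(z))=\sum_A\,\bigl(d_{BA}/d_{BB^*}\bigr)'(1)\,[V_A]\,.
$$
The module $\Phi_\si(z)$ is a product of the same kind as $\Phi(z)$, so $\delta(\Phi_\si(z))$ is defined as well. In both cases we undo the similarity \eqref{model}, so that $\delta$ is a combination of the composition factors of the product itself.

\begin{corollary}\label{sum}
For any $\si\in\Hy_m$, any $z\in\CC^m$ and any regular $\ga\in\CC^m$ we have
$$
2\sum_kk\,[\,\Phi^k_\si/\Phi^{k+1}_\si\,]=\delta(\Phi(z))-\delta(\Phi_\si(z))\,.
$$
\end{corollary}

\begin{proof}
Denote the sum over $k$ by $\ind I_\si$. For large $p$ it is the class of the cokernel of $t^pI_\si(z+t\ga)$ over $R$, minus $p\,[\Phi(z)]$. So it is additive under composition. It does not change on passing to the adjoint operator, because irreducible modules are self-dual. For an elementary operator a change of the regular direction only rescales $t$. Hence $\ind I_\si$ does not depend on $\ga$. By Theorem \ref{main} we thus have $\ind I_{\si_0}=\delta$ for every product and every regular direction.

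Now compose $I_\si$, the operator of the longest element for $\Phi_\si$, and the adjoint of $I_\si$:
$$
\Phi\to\Phi_\si\to\Phi_\si^\vee\to\Phi^\vee.
$$
By uniqueness the result is a non-zero constant multiple of $I_{\si_0}$. Therefore $\delta(\Phi(z))=2\ind I_\si+\delta(\Phi_\si(z))$.
\end{proof}

Finally, let us show that Theorem \ref{main} does not extend to all regular directions. The example is modelled on the one of G.\,Williamson \cite{Wi} for $\mathfrak{sl}_4$. Let $X$ be trivial, $m=4$, all $N_a=\CC^n$ and $z=(c,c,c+1,c+1)$. Let $I$ be the $\Y(\gl_n)$-intertwiner reversing the order of the factors. Then $I_{\si_0}$ is $I$ followed by elementary operators which depend on the forms $z_a$ and $z_a+z_b$. For all but finitely many $c$ these are regular and invertible at $z$. So $I_{\si_0}$ and $I$ define the same filtration, and to study $I$ we may put $c=0$.

Let $v_a$ be the tensor with $e_2$ in the factor $N_a$ and with $e_1$ elsewhere. These four vectors span a weight subspace for $\gl_n$. Applying $T_{21}(u)\prod_b(u-z_b)$ to the top vectors of the source and of the target of $I$ gives $\sum_ap_a(u)\,v_a$ and $\sum_a\bar p_a(u)\,v_a$, where
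$$
p_a(u)=\prod_{b<a}(u-z_b+1)\prod_{b>a}(u-z_b)\,,\qquad
\bar p_a(u)=\prod_{b<a}(u-z_b)\prod_{b>a}(u-z_b+1)\,.
$$
So on this subspace $I$ is given by the transition matrix between these two families of polynomials. Substitute $z+t\ga$ for $z$. Then the $p_a$ form an $R$-basis of the polynomials of degree at most $3$. The $\bar p_a$ span the same $R$-module as the multiples, of degree at most $3$, of
$$
(u-t\ga_1)(u-t\ga_2)\qquad\text{and}\qquad(u-t\ga_3)(u-t\ga_4)\,.
$$
The resultant of these two polynomials has order $4$ in $t$. Their difference has order $1$ if $\ga_1+\ga_2\ne\ga_3+\ga_4$, and order $2$ otherwise. Accordingly the elementary divisors are $1,1,t,t^3$ or $1,1,t^2,t^2$. The first case occurs for all directions allowed in Theorem \ref{main}, and the second for the regular direction $\ga=(1,4,2,3)$.

\begin{thebibliography}{BGK}

\bibitem[BB]{BB} A.\,Beilinson and J.\,Bernstein, \emph{A proof of Jantzen conjectures}, Adv. Soviet Math. \textbf{16}, Part 1 (1993), 1--50.

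\bibitem[BGS]{BGS} A.\,Beilinson, V.\,Ginzburg and W.\,Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BG]{BG} J.\,Bernstein and S.\,Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem[B1]{B1} J.\,Brown, \emph{Twisted Yangians and finite $W$-algebras}, Transform. Groups \textbf{14} (2009), 87--114.

\bibitem[B2]{B2} J.\,Brown, \emph{Representation theory of rectangular finite $W$-algebras}, J. Algebra \textbf{340} (2011), 114--150.

\bibitem[BGK]{BGK} J.\,Brundan, S.\,Goodwin and A.\,Kleshchev, \emph{Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not. (2008), rnn051.

\bibitem[BK1]{BK1} J.\,Brundan and A.\,Kleshchev, \emph{Shifted Yangians and finite $W$-algebras}, Adv. Math. \textbf{200} (2006), 136--195.

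\bibitem[BK2]{BK2} J.\,Brundan and A.\,Kleshchev, \emph{Representations of shifted Yangians and finite $W$-algebras}, Mem. Amer. Math. Soc. \textbf{196} (2008), no. 918.

\bibitem[CSX]{CSX} H.\,Chen, Y.\,Su and Y.\,Xu, \emph{Jantzen filtrations and local Lefschetz theory for quantum loop algebras}, arXiv:2612.41021.

\bibitem[C]{C} D.\,Ciubotaru, \emph{Jantzen filtrations for graded affine Hecke algebras}, arXiv:2609.03651.

\bibitem[D]{D} V.\,Drinfeld, \emph{On a conjecture of Kashiwara}, Math. Res. Lett. \textbf{8} (2001), 713--728.

\bibitem[Dr]{Dr} J.\,Droschl, \emph{Generalized Jantzen filtration, hyperbolic restriction, and characteristic cycles}, arXiv:2608.29312.

\bibitem[FH]{FH} R.\,Fujita and D.\,Hernandez, \emph{Monoidal Jantzen filtrations}, arXiv:2402.13544.

\bibitem[Ga]{Ga} D.\,Gaitsgory, \emph{On de Jong's conjecture}, Israel J. Math. \textbf{157} (2007), 155--191.

\bibitem[G]{G} V.\,Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory \textbf{13} (2009), 236--271.

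\bibitem[HX]{HX} J.\,Hu and W.\,Xiao, \emph{Jantzen coefficients and radical filtrations for generalized Verma modules}, arXiv:2004.08758.

\bibitem[I]{I} R.\,Irving, \emph{Singular blocks of the category $\mathcal O$}, Math. Z. \textbf{204} (1990), 209--224.

\bibitem[J1]{J1} J.\,C.\,Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. \textbf{750}, Springer, 1979.

\bibitem[J2]{J2} J.\,C.\,Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[KN1]{KN1} S.\,Khoroshkin and M.\,Nazarov, \emph{Twisted Yangians and Mickelsson algebras I}, Selecta Math. \textbf{13} (2007), 69--136; arXiv:math/0703651.

\bibitem[KN2]{KN2} S.\,Khoroshkin and M.\,Nazarov, \emph{Mickelsson algebras and representations of Yangians}, Trans. Amer. Math. Soc. \textbf{364} (2012), 1293--1367.

\bibitem[KNP]{KNP} S.\,Khoroshkin, M.\,Nazarov and P.\,Papi, \emph{Irreducible representations of Yangians}, J. Algebra \textbf{346} (2011), 189--226.

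\bibitem[K]{K} B.\,Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[L1]{L1} I.\,Losev, \emph{Finite-dimensional representations of $W$-algebras}, Duke Math. J. \textbf{159} (2011), 99--143.

\bibitem[L2]{L2} I.\,Losev, \emph{Dimensions of irreducible modules over $W$-algebras and Goldie ranks}, Invent. Math. \textbf{200} (2015), 849--923.

\bibitem[Mo]{Mo} T.\,Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math. Soc. \textbf{185} (2007), nos. 869--870.

\bibitem[M]{M} A.\,Molev, \emph{Yangians and classical Lie algebras}, Amer. Math. Soc., Providence, 2007.

\bibitem[Mu]{Mu} A.\,Mudrov, \emph{Irreducibility of fusion modules over twisted Yangians at generic point}, arXiv:math/0612738.

\bibitem[Sh]{Sh} P.\,Shan, \emph{Graded decomposition matrices of $v$-Schur algebras via Jantzen filtration}, Represent. Theory \textbf{16} (2012), 212--269.

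\bibitem[Sk]{Sk} S.\,Skryabin, \emph{A category equivalence}, appendix to A.\,Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[So]{So} W.\,Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[Su]{Su} T.\,Suzuki, \emph{Rogawski's conjecture on the Jantzen filtration for the degenerate affine Hecke algebra of type $A$}, Represent. Theory \textbf{2} (1998), 393--409.

\bibitem[W]{Wi} G.\,Williamson, \emph{Local Hodge theory of Soergel bimodules}, Acta Math. \textbf{217} (2016), 341--404.

\bibitem[X]{X} W.\,Xiao, \emph{Jantzen conjecture for singular characters}, arXiv:2106.14216.

\end{thebibliography}

\end{document}
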